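\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{pr}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{ex}[thm]{\sc Example}
\newtheorem{re}[thm]{\sc Remark}
\newenvironment{pf}{\par{\sc Proof.}}{\hfill$\Box$\par\medskip}
\def\g{\mathfrak g}\def\tg{\mathfrak t}\def\n{\mathfrak n}\def\s{\mathfrak s}
\def\ot{\otimes}\def\we{{\textstyle\bigwedge}}
\def\I{\mathcal I}\def\E{\mathcal E}\def\J{\mathcal J}
\def\HH{\mathcal H}\def\K{\mathcal K}
\def\bS{\mathbf S}\def\bL{\mathbf\Lambda}\def\bK{\mathbf K}\def\bW{\mathbf W}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\RHom{\operatorname{RHom}}\def\REnd{\operatorname{REnd}}
\begin{document}

\title{Koszul duality for differential modules\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
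\maketitle

Consider a complex on which a group $G$ acts, together with contractions
satisfying Cartan's identities. If $G$ is reductive and the characteristic is
zero, its invariant cohomology and its equivariant cohomology are known to be
Koszul dual. We determine when this holds for an arbitrary affine group over an
arbitrary field, invariants being taken in the derived sense. For a reductive
group with Coxeter number $h$ in characteristic $p>0$ the duality holds exactly
when $p\ge h$ and the centre is smooth. It is realized by contractions with
invariant multivectors exactly when $p>2h-2$.

\section{Introduction}

Goresky, Kottwitz and MacPherson \cite{GKM} related the ordinary and the
equivariant cochains of a space with a compact group action by Koszul duality.
Maszczyk and Weber \cite{MW} gave this an algebraic form. Let $\g$ be a
reductive Lie algebra in characteristic zero, let $S=(S\g^*)^\g$ and
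$\Lambda=(\we\g)^\g$, and let $\K$ be the Koszul complex of $S$. Their theorem
compares the Cartan model $M_\g$ of a bounded below differential $\g$--module
with its invariants:
\begin{equation}\label{MW}
M_\g\ot_S\K\simeq M^\g\qquad\hbox{in }D^+(\Lambda).
\end{equation}
Alekseev and Meinrenken \cite{AM} noticed that the comparison map of \cite{MW}
is not $\Lambda$--linear, and constructed one which is. Huebschmann \cite{Hu}
treated the de Rham theory of Lie groups by relative homological algebra.
Franz \cite{Fr} proved a version for singular cochains with general
coefficients, for topological groups whose homology is an exterior algebra.

We ask what happens to (\ref{MW}) when the assumptions on $\g$ and on the field
are dropped. Ordinary invariants cannot be kept. We show in \S\ref{ord} that in
characteristic zero a formula like (\ref{MW}) forces $\g$ to be reductive, and
that it fails for simple groups in arbitrarily large positive characteristic.
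We therefore use derived invariants, which changes nothing in the classical
case. The results, stated in \S\ref{dual}, are these.
\begin{itemize}
\item For an affine group over any field, duality holds for all modules,
bounded or not, if and only if the group acts unipotently on $H^*(\g)$. In
particular it holds for every finite dimensional Lie algebra.
\item For a reductive group in characteristic $p>0$ it holds if and only if
$p\ge h$ and the centre is smooth. Otherwise the equivariant cohomology of a
module can vanish while its invariant cohomology does not.
\item The dual algebra is $(\we\g)^G$, acting by contractions, if and only if
$p>2h-2$. In that range (\ref{MW}) holds with ordinary $G$--invariants for
modules with good filtrations.
\item For every prime, including the excluded ones, the Koszul dual of the
equivariant cohomology is the complex of $T$--invariant, $U$--equivariant
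cochains, where $TU$ is a Borel subgroup.
\end{itemize}
For $GL_n$ the two conditions read $p\ge n$ and $p>2n-2$, although no prime is
excluded in topology. For $E_8$ they read $p\ge31$ and $p\ge59$.

Several ingredients come from earlier work. Derived Cartan models go back to
Bott \cite{Bo} and Getzler \cite{Ge}; see also \cite{Hu}, and \cite{To},
\cite{KS} in positive characteristic. The formal part of the duality uses the
methods of derived Morita theory \cite{Ke}, \cite{DG}. For the single module
$\we\g^*$ the duality amounts to a computation of $H^*(\g)$, which is known for
large $p$ \cite{FP}; see \cite{EH}, \cite{DL} for recent related work. Weight
estimates like Proposition \ref{triv} are familiar from \cite{FP} and
\cite{AJ}. Section \ref{spin} studies an integral form of Kostant's
$\rho$--decomposition \cite{Ko}, and \S\ref{trans} relies on the
characteristic zero theorem of \cite{AM}.

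\section{Category}

Let $k$ be a field of characteristic $p\ge0$, let $G$ be an affine group scheme
over $k$, and let $\g$ be a finite dimensional $G$--submodule of
${\rm Lie}\,G$. For a smooth algebraic group we take $\g={\rm Lie}\,G$.
All $G$--modules are rational, and $L_\lambda$ denotes the action of
$\lambda\in\g$. We fix dual bases $\lambda_a$, $\lambda^a$ of $\g$, $\g^*$.

An object of $K(G)$ is a complex $M$ of $G$--modules with an equivariant map
$\g\ot M\to M$, $\lambda\ot x\mapsto i_\lambda x$, of degree $-1$, such that
$$i_\lambda^2=0,\qquad di_\lambda+i_\lambda d=L_\lambda .$$
The bounded below objects form $K^+(G)$. Tensor products, and $\Hom(X,Y)$ for
$X$ finite dimensional, are defined by the Leibniz rule. An element is
{\it horizontal} if all $i_\lambda$ kill it. The invariant horizontal elements
form a subcomplex $M_{bas}$.

\begin{ex}\label{lie}\rm Let $\g$ be any finite dimensional Lie algebra, and let
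$k[G]$ be the Hopf algebra of matrix coefficients of its finite dimensional
representations. Then $\g\subset{\rm Lie}\,G$ by the Ado--Iwasawa theorem, and
$K(G)$ consists of the locally finite differential $\g$--modules. If $\g$ is
restricted and $G$ is the associated group of height one, we get the restricted
modules. In both cases $M^G=M^\g$.\end{ex}

\begin{ex}\rm For a $G$--module $V$ the Chevalley--Eilenberg complex
$C(V)=\we\g^*\ot V$, with $d=d_\wedge\ot1+\sum\lambda^a\ot L_{\lambda_a}$, is an
object. On $\we\g^*$ one has $\sum\lambda^aL_{\lambda_a}=2d_\wedge$. Hence
\begin{equation}\label{inv}
d=-d_\wedge\ot1\quad\hbox{on }C(V)^G .
\end{equation}
The dual of $C(k)$ is the chain complex $P=\we\g$, where $i_\lambda$ is
multiplication by $\lambda$. For every object $N$, evaluation at $1$
identifies $\Hom(P,N)_{bas}$ with $N^G$.\end{ex}

A $G$--module is {\it unipotent} if its simple subquotients are trivial.

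\begin{lem}\label{dev} Every object is a directed union of finite dimensional
subobjects. An object of $K^+(G)$ with unipotent cohomology is obtained from
$k$ by shifts, extensions, quasi-isomorphisms and directed unions within
$K^+(G)$. If it is finite dimensional, only finite dimensional objects and no
unions are needed.\end{lem}

\begin{pf} A finite dimensional graded $G$--submodule $V$ lies in the subobject
$(\we\g)(V+dV)$. Since contractions lower the degree, the truncations
$\tau_{\le n}M$ are subobjects. The map
$\tau_{\le n}M/\tau_{\le n-1}M\to H^n(M)[-n]$ is a quasi-isomorphism in $K(G)$.
Its target has zero contractions, so it is a directed union of iterated
extensions of $k[-n]$.\end{pf}

\section{The twist}

Cartan's twist (\cite{Ca}, \cite[\S3]{MW}) needs no denominators. It is the
automorphism $\prod_a(1-\lambda^a\ot i_{\lambda_a})$ of $\we\g^*\ot N$, and it
conjugates $i_\lambda\ot1$ into the total contraction. Therefore the
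augmentation of $\we\g^*$ identifies the horizontal elements of
$\we\g^*\ot N$ with $N$.

Let $\Omega=C(k[G])$, formed with the left regular representation. It is a
dg--algebra, with an augmentation $\epsilon$ given by evaluating functions at
$1$. Right translations define a {\it second action} of $G$ on $\Omega$, by
automorphisms in $K(G)$. If $G$ is smooth, $\Omega$ is its de Rham complex, and
the second action has its own contractions.

\begin{lem}\label{twist} For $N\in K(G)$ the map
$\epsilon\ot1:(\Omega\ot N)_{bas}\to N$ is an isomorphism of complexes. It
carries the second action, with its contractions if $G$ is smooth, to the given
action on $N$. Also $\Omega^G\cong(\we\g^*,-d_\wedge)$, and here the second
action is the coadjoint one.\end{lem}

\begin{pf} By the twist the horizontal elements form $k[G]\ot N$. Its
invariants are the functions $g\mapsto gx$ with $x\in N$, and right translation
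acts on $x$. For the contractions, note that the fundamental vector fields of
the two actions are opposite at $1$, and that $-i_\lambda\ot1=1\ot i_\lambda$
on horizontal elements. The last assertion follows from (\ref{inv}).\end{pf}

\section{Weil algebra and its resolution}

Give $S\g^*$ generators $v^a$ of degree $2$. The Weil algebra $W$ is
$C(S\g^*)$ with the Koszul differential $\kappa=\sum v^ai_{\lambda_a}$ added.
Filtering by the total number of factors from $\g^*$ leaves only $\kappa$, so
$H(W)=k$. By (\ref{inv}) the differential of $W^G$ is $\kappa-d_\wedge$. The
twist identifies $(W\ot M)_{bas}$ with the Cartan model
$$M_G=(S\g^*\ot M)^G,\qquad d=d_M-\sum v^ai_{\lambda_a}.$$

Let $E$ be obtained from $\Omega$ by freely adjoining a noncommuting, invariant
and horizontal variable $t$ of degree $1$, with
$$d_Et=t^2,\qquad d_Ex=dx+[t,x]\quad(x\in\Omega).$$
Thus $E=\bigoplus_{n\ge0}\Omega^{\ot(n+1)}[-n]$ is the Amitsur complex of
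$k\to\Omega$. Since this map splits, $k\to E$ is a quasi-isomorphism. The terms
of $E$ have the form $k[G]\ot V$. So they are injective $G$--modules, and remain
so after tensoring with any module \cite[I.3.10]{J}. We put
$$\bW=W\ot E .$$
This is an algebra in $K^+(G)$ and an injective resolution of $k$. As a
dg--algebra it has an augmentation extending $\epsilon$, with $t\mapsto0$.

\section{Invariant and equivariant cohomology}

For $M\in K(G)$ define
$$\I(M)=(\bW\ot M)^G,\qquad \E(M)=(\bW\ot M)_{bas}=(E\ot M)_G .$$
We call a $G$--module {\it $G$--acyclic} if its higher cohomology vanishes.

\begin{lem}\label{exact} The functors $\I$ and $\E$ are exact and commute with
directed unions. On $K^+(G)$ they preserve quasi-isomorphisms and lower bounds
on cohomology, and $\I(M)$ computes the hypercohomology $H^*(G,M)$. For
$M\in K^+(G)$ the inclusion $M^G\subset\I(M)$ is a quasi-isomorphism if the
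terms of $M$ are $G$--acyclic. The inclusion $M_G\subset\E(M)$ is one if the
terms of $S\g^*\ot M$ are $G$--acyclic.\end{lem}

\begin{pf} The first assertion holds because $(k[G]\ot V)^G\cong V$. If $M$ is
bounded below, $\bW\ot M$ is an injective resolution of $M$. Filter $\E(M)$ and
$M_G$ by polynomial degree. The filtrations are finite in each degree, and the
$n$th quotient $(S^n\g^*\ot E\ot M)^G$ of the first one computes
$H^*(G,S^n\g^*\ot M)$. All the assertions follow.\end{pf}

For $X$ finite dimensional put $\HH(X,Y)=\E(\Hom(X,Y))$. Multiplication in $\bW$
gives an associative composition of these complexes. We have
$\E(M)=\HH(k,M)$ and $\I(M)=\HH(P,M)$. They are right modules over the
dg--algebras
$$\bS=\HH(k,k),\qquad\bL=\HH(P,P)$$
respectively. The algebra $S=(S\g^*)^G$ is central in $\bS$. The algebra $\bL$
contains $\Lambda=\End(P)_{bas}=(\we\g)^G$, which acts on $\I(M)$ by
contractions. The role of the Koszul complex is played by the
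$(\bS,\bL)$--bimodule $\bK=\HH(P,k)=\bW^G$, whose cohomology is $H^*(G,k)$.
Composition defines the {\it duality map}
$$\mu_M:\ \E(M)\ot^L_{\bS}\bK\longrightarrow\I(M)\qquad\hbox{in }D(\bL).$$
Derived tensor products and $\RHom$ may be computed by the bar construction,
which makes them functorial.

\begin{pr}\label{kun} Let $M\in K(G)$, and let $Q\in K^+(G)$ have unipotent
cohomology. Then multiplication $\E(M)\ot^L_\bS\E(Q)\to\E(M\ot Q)$ is a
quasi-isomorphism.\end{pr}

\begin{pf} Both sides commute with directed unions, so we may take $M$ finite
dimensional. The claim is clear for $Q=k$. By Lemma \ref{exact} it is preserved
by the operations of Lemma \ref{dev}.\end{pf}

\section{Weights}\label{wts}

In \S\S\ref{wts}--\ref{trans} the group $G$ is connected reductive of rank $r$,
is not a torus, and $p>0$. Over a splitting field we have a maximal torus $T$
with Lie algebra $\tg$ and character lattice $X$, the roots $\Phi$, the Weyl
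group $\mathcal W$, and the half sum $\rho$ of the positive roots. The number
$h=1+\max_\alpha\langle\rho,\alpha^\vee\rangle$ is the largest Coxeter number of
a simple factor. Consider the condition
$$p\ge h\ \hbox{ and the centre of $G$ is smooth.}\eqno(*)$$
The centre is smooth if and only if $X/\Z\Phi$ has no $p$--torsion. For $p\ge h$
such torsion can only come from factors of type $A_{p-1}$, so $(*)$ holds
whenever $p>h$.

We recall that $H^{>0}(G,k)=0$ \cite[II.4.11]{J}. So the augmentation
$\bK\to k$ is a quasi-isomorphism of $\bS$--modules. A volume form
$\omega\in\we\g^*$ is closed and invariant, and $a\mapsto a\omega$ identifies
$P$ with a shift of $\we\g^*$. Thus $(\we\g^*)^G=\Lambda\omega$. If $p\ne2$, then
(\ref{inv}) with $V=k$ shows that the differentials of $\Lambda\omega$ and
$\Lambda$ vanish.

\begin{pr}\label{triv} If $(*)$ holds, then no nonzero weight of $\we\g$ lies in
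$pX$, and $G$ acts trivially on $H^*(\g)$.\end{pr}

\begin{pf} Let $p\nu\ne0$ be a weight, with $\nu\in X$. As $p\nu\in\Z\Phi$, we
have $\nu\in\Z\Phi$. A nonzero element of the root lattice is not minuscule, so
$\langle\nu,\alpha^\vee\rangle\ge2$ for some root $\alpha$. The weights of
$\we\g$ lie in the convex hull of $\mathcal W(2\rho)$. Hence $2p\le2h-2$, a
contradiction.

The Lie algebra acts trivially on $H^*(\g)$, so all weights of $H^*(\g)$ lie in
$pX$. Thus $T$ acts trivially. So does $G$, which over $\bar k$ is generated by
the conjugates of $T$.\end{pf}

\begin{pr}\label{fail} Let $G$ be split and suppose that $(*)$ fails. There is a
bounded $M\in K(G)$ with injective terms such that $H(M_G)=0$ and
$H(M^G)\ne0$.\end{pr}

\begin{pf} We first check that the subgroup
$\Gamma=\{w\in\mathcal W:\rho-w\rho\in pX\}$ is nontrivial. If $p<h$, some coroot
$\alpha^\vee$ has height $p$, and $s_\alpha\in\Gamma$. Otherwise $X/\Z\Phi$ has an
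element of order $p$. It is represented by a sum $\varpi$ of fundamental
weights of distinct factors of type $A_{p-1}$. In such a factor
$\rho-p\varpi_i$ is a cyclic permutation of $\rho$. So $p\varpi=\rho-w\rho$ for
some $w\ne1$.

By Weyl's denominator formula
$$D:=\prod_{\alpha\in\Phi}(1-e^\alpha)
=\sum_{u,w\in\mathcal W}{\rm sgn}(w)\,e^{u(\rho-w\rho)} .$$
The constant term of $D$ is $|\mathcal W|$. The sum of its coefficients over $pX$
is $|\mathcal W|\sum_{w\in\Gamma}{\rm sgn}(w)$, which equals $0$ or
$|\mathcal W||\Gamma|$. Hence $e^{p\nu}$ occurs in $D$ for some $0\ne\nu\in X$.

Let $M\subset\Omega$ consist of the forms which, for the second action, are
$\tg$--horizontal and of weight $p\nu$. Since $\tg$ acts by zero in this weight,
$M$ is a subobject. It is the de Rham complex of $G/T$ with coefficients in the
$p$th power of a line bundle. Trivialization by left invariant forms shows that
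its terms are direct summands of sums of copies of $k[G]$. So they are
injective.

The complex $M^G$ is the part of weight $p\nu$ in $\we(\g/\tg)^*$. Its Euler
characteristic is the coefficient of $e^{p\nu}$ in $D$, which is nonzero. By
Lemma \ref{twist}, $M_G=(W\ot M)_{bas}$ is the part of weight $p\nu$ in
$S\g^*\ot\we(\g/\tg)^*\subset W$. Filter it so that only $\kappa$ remains. The
$\kappa$--cohomology of $S\g^*\ot\we(\g/\tg)^*$ is $S\tg^*$, which has weight
zero. Hence $H(M_G)=0$.\end{pf}

\section{The spin module}\label{spin}

Write $\chi(\lambda)$ for Weyl's character. A {\it good filtration} is an
ascending filtration, over a splitting field, whose quotients are dual Weyl
modules. Modules with good filtrations are $G$--acyclic. The finite dimensional
ones are closed under tensor products and direct summands, and the dimension of
their invariants is the coefficient of $\chi(0)$ in the character
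\cite[II.4.13, 4.16, 4.21]{J}.

Assume $p>h$. The statements of this section are insensitive to field
extension. So we take $k=\mathbb F_p$ and lift $G$ to a split group over
$R=\Z_{(p)}$. Let $\widetilde G$ be the simply connected cover of the derived
group. Then $\g_R$ is the direct sum of its centre and ${\rm Lie}\,\widetilde G$,
and the Killing form of the latter is unimodular \cite[I.4.8]{SS}. Invariants and
good filtrations of tensor constructions on $\g$ can be tested on
$\widetilde G$. In particular $S\g^*$ has a good filtration, as $p$ is a good
prime (\cite{AJ}, \cite[II.4.22]{J}).

Extend the Killing form to an invariant unimodular form on $\g_R$. Add to $\g_R$
a copy of $\tg_R$ with the opposite form and the trivial action. The sum is
hyperbolic, so its Clifford algebra is $\End\Sigma$, where $\Sigma$ is the spin
module. The action of $\widetilde G$ lifts to the spin group and preserves the
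standard perfect pairing on $\Sigma$. Since $2$ is invertible, the Clifford
algebra is equivariantly isomorphic to the exterior algebra. With $m=2^r$ we get
\begin{equation}\label{cl}
\End\Sigma\cong(\we\g_R)^{\oplus m},\qquad
{\rm ch}\,\Sigma=m\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})=m\chi(\rho).
\end{equation}

Let $V$ be the simple module of highest weight $\rho$ over $\Q$. Let
$\Delta\subset\nabla$ be the smallest and the largest $\widetilde G$--stable
lattices in $V$ with a given highest weight space. They reduce to the Weyl
module and the dual Weyl module. For a module of finite length we define
${\rm ch}$ by the lengths of the weight spaces. As $2h-2<2p$, Jantzen's sum
formula \cite[II.8.16--8.19]{J} reads
\begin{equation}\label{sum}
{\rm ch}(\nabla/\Delta)=
-\sum_{\alpha>0,\ \langle2\rho,\alpha^\vee\rangle>p}\chi(\rho-p\alpha).
\end{equation}

\begin{pr}\label{good} If $p>2h-2$, then the terms of $\we\g^*$ and of $W$ have
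good filtrations.\end{pr}

\begin{pf} The sum (\ref{sum}) is empty, so $\nabla_k$ is simple. By (\ref{cl})
it is the only composition factor of $\Sigma_k\cong\Sigma_k^*$. Hence $\Sigma_k$
and $\End\Sigma_k$ have good filtrations. So do the direct summand
$\we\g\cong\we\g^*$ and its tensor product with $S\g^*$.\end{pf}

\begin{pr}\label{par} Suppose that $h<p\le2h-2$ and $\dim\Lambda=2^r$. Then the
pairing between $\Lambda$ and $(\we\g^*)^G$ is not perfect.\end{pr}

\begin{pf} Suppose it is perfect. By (\ref{cl}) the algebra
$\End_{\widetilde G}\Sigma_k$ has dimension $m^2$ and a nondegenerate trace form.
The algebra $A=\End_{\widetilde G}\Sigma$ has rank $m^2$ and is saturated in
$\End\Sigma$. So it reduces onto $\End_{\widetilde G}\Sigma_k$, and its trace form
is unimodular.

Let $\Sigma_\rho$ be the highest weight space, so that
$\Sigma_\Q=V\ot_R\Sigma_\rho$. Restriction embeds $A$ with finite index in
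$\End\Sigma_\rho$. The two trace forms differ by the factor
$\dim V=2^{|\Phi|/2}$, which is a unit. Therefore $A=\End\Sigma_\rho$ is the full
algebra of $m\times m$ matrices over $R$.

Among the stable lattices of $\Sigma_\Q$ with highest weight space $\Sigma_\rho$,
the smallest is $\Sigma'=\Delta\ot\Sigma_\rho$ and the largest is
$\Sigma''=\nabla\ot\Sigma_\rho$. All these lattices also share the weight space
of $-\rho\in\mathcal W\rho$. So passing to the dual lattice permutes them, fixes
$\Sigma$, and exchanges $\Sigma'$ with $\Sigma''$. The weight spaces of
$\Sigma/\Sigma'$ are $A$--modules, so their lengths are divisible by $m$. Write
${\rm ch}(\Sigma/\Sigma')=mc$, where $c$ is an integral combination of Weyl
characters. By duality ${\rm ch}(\Sigma''/\Sigma)=m\bar c$, where the bar negates
the weights. Thus
$${\rm ch}(\nabla/\Delta)=c+\bar c ,$$
and every self-dual Weyl character has an even coefficient in (\ref{sum}).

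On the other hand, the terms of (\ref{sum}) are nonzero, because
$\langle2\rho-p\alpha,\beta^\vee\rangle$ is prime to $p$ for every root $\beta$.
They are also distinct up to sign. Indeed, $w(2\rho-p\alpha)=2\rho-p\beta$
implies $\rho-w\rho\in p\Z\Phi$. This is a weight of $\we\g$, so $w=1$ by
Proposition \ref{triv}. Now let $\alpha^\vee$ be the highest coroot of a factor
with Coxeter number $h$. Its term occurs in (\ref{sum}), since $p$ is odd and so
$p<2h-2$. It is self-dual, since the opposition involution fixes $\rho$ and
$\alpha$. This gives a self-dual Weyl character with coefficient $\pm1$, a
contradiction.\end{pf}

\section{The transgression}\label{trans}

Suppose that $p$ is not a torsion prime of $G$. This is so if $p>h$, and for
every $p$ if $G$ is $GL_n$, $SL_n$ or $Sp_{2n}$. By Totaro
\cite[Theorems 0.1, 0.2]{To}, $S\g^*$ is then $G$--acyclic, and $S$ is a
polynomial algebra on $r$ generators of the same degrees as in characteristic
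zero. By Lemma \ref{exact}, $S\subset\bS$ is a quasi-isomorphism.

Given homogeneous generators $q_j$ of $S$, let $\Lambda_0$ be the exterior
algebra on symbols $c_j$ of degrees $1-\deg q_j$. The Koszul complex is
$$\K=S\ot\Lambda_0^*,\qquad d=\sum q_jc_j .$$
It is a semifree resolution of $k$ over $S$, and $\Lambda_0\to\End_S\K$ is a
quasi-isomorphism. The Koszul duality functor of \cite{GKM} and \cite{MW} is
$-\ot_S\K$.

\begin{pr}\label{phi} Let $p>2h-2$. There are generators $q_j$ of $S$, an
isomorphism of graded algebras $\Lambda_0\cong\Lambda$, and an
$S\ot\Lambda$--linear quasi-isomorphism $\phi:\K\to W^G$.\end{pr}

In characteristic zero this is \cite[Theorem 3.1]{AM}, where moreover
$\phi(1)=1$. The proof below constructs $\phi$ without dividing by $p$, and uses
their theorem only to identify the differential.

\begin{pf} By Proposition \ref{good}, $H(W^G)=H^*(G,k)=k$. The complex $\we\g^*$
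has $G$--acyclic terms, and $G$ acts trivially on its cohomology. So the
inclusion $\Lambda\omega\subset\we\g^*$ is a quasi-isomorphism. Tensoring with
$S^n\g^*$ keeps all terms $G$--acyclic. Taking invariants we see that
\begin{equation}\label{gr}
(S\ot\Lambda\omega,\,0)\longrightarrow(W^G,\,d_\wedge)
\end{equation}
is a quasi-isomorphism. For the split group over $R$, these modules of invariants
commute with reduction mod $p$, since they are saturated and of the right rank.
So (\ref{gr}) is a quasi-isomorphism over $R$ by Nakayama's lemma, and hence over
$\Q$.

Over any of these rings, a {\it solution} will be a pair $(w,Z)$ such that
$$dw=Zw .$$
Here $w\in W^G$ is homogeneous and equals $\omega$ modulo terms of positive
polynomial degree, and $Z\in S\ot\Lambda$ has degree $1$. Any such $Z$ raises the
polynomial degree, and $(d-Z)^2=0$.

Solutions exist. Start with $(\omega,0)$, and suppose that $e=(d-Z)w$ has
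polynomial degree at least $n\ge1$. Since $(d-Z)e=0$, its component $e_n$ is
$d_\wedge$--closed. By (\ref{gr}) we can write $e_n=d_\wedge w_n+Z_n\omega$. The
error of $(w+w_n,Z+Z_n)$ has polynomial degree greater than $n$. The process
ends for degree reasons.

For a solution define $\phi(a\omega)=aw$, where $a\in S\ot\Lambda$. For every
$Y\in S\ot\Lambda$ of degree $1$ this is a chain map
\begin{equation}\label{Y}
\phi:\ (S\ot\Lambda\omega,\,Z-Y)\longrightarrow(W^G,\,d-Y).
\end{equation}
The filtration by polynomial degree reduces it to (\ref{gr}), so it is a
quasi-isomorphism.

The element $Z$ is unique. Let $(w',Z')$ be another solution and take $Y=Z'$.
Then $w'=uw+(d-Z')y$ for some $y$ and some $u\in S\ot\Lambda$ of degree $0$ with
$(Z-Z')u=0$. Comparing terms of polynomial degree $0$ shows that $u$ has constant
term $1$. Hence $Z=Z'$.

Over $\Q$, let $\phi_0$ be the map of Alekseev and Meinrenken. Contraction with
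the top multivector and the equality $\phi_0(1)=1$ show that $\phi_0(\omega)$ has
leading term $\omega$. So $\phi_0(\omega)$ and the Koszul differential form a
solution. By uniqueness, for each $n$ the component of $Z$ in polynomial degree
$n$ is a tensor whose rank is at most the number of generators of $S$ in that
degree. This is the vanishing of certain minors. So it passes from $\Q$ to $R$,
then to $\bar k$, and by uniqueness to $k$. We conclude that over $k$
$$Z=\sum_{j=1}^rq_j\ot c_j,$$
where the $c_j\in\Lambda$ are homogeneous and odd, and the $q_j$ have the degrees
of the generators of $S$.

By (\ref{Y}) with $Y=0$, the complex $(S\ot\Lambda\omega,Z)$ is a semifree
resolution of $k$ over $S$. Tensor it with $\bar S=S/(q_1,\dots,q_r)$. The
differential becomes zero, and the cohomology ${\rm Tor}^S(\bar S,k)$ is finite
dimensional. So $\bar S$ is finite dimensional, and the $q_j$ form a regular
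sequence. Their degrees show that the Hilbert series of $\bar S$ is $1$. Thus
they generate $S$.

The same complex is now the standard one computing
${\rm Ext}_{\Lambda_0}(k,\Lambda\omega)$. Its cohomology is one dimensional, so
$\Lambda\omega$ has a one dimensional socle and ${\rm Ext}^1=0$. Hence it is an
indecomposable injective $\Lambda_0$--module, that is, free of rank one. For
degree reasons $\omega$ generates it. So $\Lambda_0\cong\Lambda$ and
$(S\ot\Lambda\omega,Z)\cong\K$.\end{pf}

\section{Examples -- ordinary invariants}\label{ord}

This section explains why $M^G$ and $M_G$ had to be replaced.

\begin{ex}\rm Let $G$ be simple and $p>h$. The Frobenius twist $M=\g^{(1)}$, with
zero differential and contractions, is an object of $K(G)$, and $M^G=0$. But
$M_G$ has zero differential and contains $\sum(v^a)^p\ot\lambda_a^{(1)}$. So the
cohomology ${\rm Tor}^S(M_G,k)$ of $M_G\ot_S\K$ is nonzero.\end{ex}

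\begin{pr} Let $\g$ be a finite dimensional Lie algebra in characteristic zero.
Suppose that $H(M_\g)=0$ implies $H(M^\g)=0$ for all finite dimensional
differential $\g$--modules $M$. Then $\g$ is reductive.\end{pr}

\begin{pf} Let $V$ be the cone of $P^\g\to P$, a complex of $\g$--modules, and
let $M$ be the total complex $C(V)$. Filter $M_\g$ by the number of factors from
$\g^*$. When this number is positive, $\kappa$ has an equivariant contracting
homotopy. So $H(M_\g)=H(V^\g)=0$. By (\ref{inv}) the complex $M^\g$ is isomorphic
to $\Hom_\g(P,V)$, which is therefore acyclic. It follows that the identity of
$P$ is equivariantly homotopic to a map into $P^\g$. In degree $-1$ we obtain
equivariant maps $\pi:\g\to\g^\g$ and $\delta:\g\to\we^2\g$ with
$1=\pi+b\delta$, where $b$ is the bracket.

So $\g$ is the direct sum of a central subalgebra and the perfect algebra
$[\g,\g]$, on which $\pi$ vanishes. Projecting $\delta$ and extending scalars, we
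may assume that $\g$ is perfect, $b\delta=1$ and $k=\bar k$. Let $\n$ be the
radical and $\s=\g/\n$. Then $\n=[\n,\g]$, so $\delta(\n)\subset\n\wedge\g$ and
$\delta$ induces $\bar\delta:\s\to\we^2\s$.

Let $e_a$, $e^a$ be dual bases for the Killing form of $\s$, and put
$\delta_0(z)=\sum e_a\wedge[e^a,z]$. The Casimir operator is $1$ on $\s$, and by
the Jacobi identity it is $2-\delta_0b$ on $\we^2\s$. It commutes with
$\bar\delta$, so $\bar\delta=\delta_0$.

Regard $y\in\s$ as a functional on $\g$ by the Killing form of $\s$, and put
$f_y=\frac12i_y\delta:\g\to\g$. This map commutes with ${\rm ad}\,\n$, so it
preserves $\n$ and $[\n,\n]$. It induces ${\rm ad}\,y$ on $\s$. For $v\in\n$ the
identity $[v,f_yx]=f_y[v,x]$ now shows that the annihilator in $\s$ of any vector
of $\n/[\n,\n]$ is an ideal. Applying this to highest weight vectors, we see that
$\s$ acts trivially on $\n/[\n,\n]$. Hence $\n=[\n,\g]=[\n,\n]$, and
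$\n=0$.\end{pf}

\section{Koszul duality}\label{dual}

\begin{thm}\label{gen} Let $G$ be an affine group scheme over a field, with $\g$
as in \S2. The map
$$\mu_M:\ \E(M)\ot^L_\bS\bK\longrightarrow\I(M)$$
is an isomorphism for all $M\in K(G)$ if and only if $H^*(\g)$ is a unipotent
$G$--module. In that case $\bL^{op}\simeq\REnd_\bS\bK$, and for $M\in K^+(G)$
$$\E(M)\simeq\RHom_\bL(\bK,\I(M)).$$\end{thm}

Since $\g$ acts trivially on $H^*(\g)$, the condition holds for all the Lie
algebras of Example \ref{lie}, and for all connected affine algebraic groups in
characteristic zero.

\begin{pf} Sufficiency is Proposition \ref{kun} with $Q=\we\g^*$. For necessity,
note that $\mu_\Omega$ commutes with the second action. The bar filtration of its
source has quotients $\E(\Omega)\ot\bS^{\ot n}\ot\bK$, up to shift. The group acts
only on the factor $\E(\Omega)\cong\bW$, whose cohomology is $k$. So the source
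has unipotent cohomology. The target has cohomology $H^*(\g)$ by Lemmas
\ref{twist} and \ref{exact}.

Assume now that the condition holds. For finite dimensional $Y$, composition
gives a map $\HH(P,Y)\to\RHom_\bS(\HH(Y,k),\bK)$. It is an isomorphism for $Y=k$,
hence for $Y=P$ by Lemma \ref{dev}. This identifies $\bL$.

Fix $M\in K^+(G)$ and consider, for finite dimensional $Y$, the map
$$\theta_Y:\ \HH(Y,M)\longrightarrow\RHom_\bL(\I(Y),\I(M)).$$
We have to show that $\theta_k$ is an isomorphism. Clearly $\theta_P$ is one. By
Lemma \ref{dev} so is $\theta_{Y\ot P}$ whenever $H(Y)$ is unipotent. Let $C$ be
the cone of the augmentation $P\to k$. The inclusion $k\subset C$ gives a chain
$k\subset C\subset C^{\ot2}\subset\cdots$ with quotients $C^{\ot n}\ot P[1]$. So
the cones of the maps $\theta_{C^{\ot n}}$ form an inverse system of
quasi-isomorphisms. It suffices to show that the homotopy limits of the sources
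and of the targets vanish.

The cohomology of $C^{\ot n}$ lies in degrees $\le-2n$. By Lemma \ref{exact}, the
cohomology of the sources vanishes in any fixed degree for large $n$. The map
$P\to k$ has a section as a map of complexes of $G$--modules. So the maps
$\I(C^{\ot n})\to\I(C^{\ot(n+1)})$ vanish on cohomology. Their homotopy colimit is
zero, and therefore so is the homotopy limit of the targets.\end{pf}

\begin{thm}[Koszul duality for reductive groups]\label{main} Let $G$ be a
connected reductive group, not a torus, over a field of characteristic $p>0$.
\begin{enumerate}
\item[\rm(a)] The map $\mu_M$ is an isomorphism for all $M\in K(G)$ if and only
if $p\ge h$ and the centre of $G$ is smooth. Otherwise there is, over a splitting
field, a bounded $M$ with $\E(M)\simeq0$ and $\I(M)\not\simeq0$.
\item[\rm(b)] Suppose that the condition in {\rm(a)} holds and $p$ is not a
torsion prime; this is automatic for $p>h$. Then there is an equivalence
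$D(\Lambda_0)\simeq D(\bL)$, preserving underlying complexes, under which
$$\E(M)\ot_S\K\simeq\I(M)\qquad\hbox{for all }M\in K(G).$$
\item[\rm(c)] Under the condition in {\rm(a)}, the inclusion
$\Lambda=(\we\g)^G\subset\bL$ is a quasi-isomorphism if and only if $p>2h-2$. In
that case there is a natural $\Lambda$--linear quasi-isomorphism
$\psi:\E(M)\ot_S\K\to\I(M)$. If moreover the terms of $M\in K^+(G)$ have good
filtrations, then
$$M_G\ot_S\K\simeq M^G\qquad\hbox{in }D^+(\Lambda).$$
\end{enumerate}\end{thm}

\begin{pf} (a) The criterion of Theorem \ref{gen} is insensitive to field
extension. Apply Propositions \ref{triv} and \ref{fail}, and Lemma \ref{exact}.

(b) Choose an $S$--linear quasi-isomorphism $f:\K\to\bK$. It is a cocycle in the
$(\Lambda_0,\bL)$--bimodule $Y=\Hom_S(\K,\bK)$. Acting on $f$ gives maps
$\Lambda_0\to Y\leftarrow\bL$. The first is a quasi-isomorphism because
$\Lambda_0\simeq\End_S\K$. The second is one by Theorem \ref{gen}, since
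$S\simeq\bS$. So $-\ot^L_{\Lambda_0}Y$ is an equivalence which preserves
underlying complexes \cite[\S6.1]{Ke}, and evaluation
$\K\ot^L_{\Lambda_0}Y\to\bK$ is a quasi-isomorphism of bimodules. Now use (a).
Note also that $\dim H(\bL)=2^r$.

(c) The augmentation $\I(N)\to N$ is a quasi-isomorphism for $N=k$, hence for
$N=P$ by Lemma \ref{dev}. So $\Lambda\subset\bL$ is a quasi-isomorphism if and
only if $\Lambda\subset P$ is. We check this over $\bar k$.

If $p=h$, then $G$ has a factor of type $A_{p-1}$, since no other Coxeter number
is prime. As the centre is smooth, $\g$ maps onto $\mathfrak{pgl}_p$. The trace is
well defined on $\mathfrak{pgl}_p$ and gives a nonzero functional on $H_1(\g)$. It
kills $\g^G$, because $\mathfrak{pgl}_p$ has no nonzero invariants. So
$\Lambda\subset P$ is not a quasi-isomorphism.

Let $h<p\le2h-2$, and suppose that $\Lambda\cong H(P)$. Then $\dim\Lambda=2^r$ by
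(b), and $(\we\g^*)^G=\Lambda\omega\cong H^*(\g)$. Homology and cohomology are
perfectly paired, which contradicts Proposition \ref{par}.

Let $p>2h-2$. The terms of $P$ are $G$--acyclic by Proposition \ref{good}, so
$\Lambda\simeq\bL$ by Lemma \ref{exact}. With $\phi$ from Proposition \ref{phi}
put
$$\psi(x\ot y)=x\,\phi(y).$$
This is a chain map. It is $\Lambda$--linear because $\phi$ is and $x$ is
horizontal. It represents $\mu_M$, since $S\to\bS$ and $\K\to W^G\to\bK$ are
quasi-isomorphisms. The last assertion follows from Lemma \ref{exact}.\end{pf}

It remains to say what the Koszul dual of $\E(M)$ is at the excluded primes. Let
$B=TU$ be a Borel subgroup, with Lie algebra $\mathfrak b=\tg\oplus\mathfrak u$. A
subscript $B$ indicates our constructions performed for $B$. Define
$$\J(M)=\{x\in(\bW_B\ot M)^B:\ i_\lambda x=0\hbox{ for }\lambda\in\mathfrak u\}.$$
Equivalently $\J(M)=\E_B(M\ot\we\tg^*)$, where we identify $\tg$ with
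$\mathfrak b/\mathfrak u$.

\begin{thm} Let $G$ be a split connected reductive group over any field. For all
$M\in K(G)$ there is a natural isomorphism
$$\E(M)\ot^L_\bS k\simeq\J(M)$$
in the derived category of vector spaces. If $p$ is not a torsion prime, the left
side is $\E(M)\ot_S\K$.\end{thm}

\begin{pf} Put $Q=\J(\Omega)$, formed with the second action. The first action
makes it an object of $K^+(G)$. We claim that $H(Q)$ is unipotent. Filtering
$\we\tg^*$ by degree, it suffices to treat $\E_B(\Omega)$, and we may assume
$k=\bar k$.

Let $\pi:G\to G/B$ be the projection. The rule
$O\mapsto\E_B(\Omega(\pi^{-1}O))$ defines a $G$--equivariant complex of sheaves on
$G/B$. By the Cartan model its terms are associated with injective $B$--modules,
so they have no higher cohomology \cite[I.5.12]{J}. If $O$ is affine and $\pi$ is
trivial over $O$, its sections are $\Omega(O)\ot\bW_B$ by Lemma \ref{twist}. So
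pullback from the de Rham complex of $G/B$ is a quasi-isomorphism, and
$H(\E_B(\Omega))=H^*_{dR}(G/B)$. The groups $H^i(G/B,\Omega^j)$ are trivial
$G$--modules \cite[II.6.18]{J}, which proves the claim.

Take the basic elements for the first action before applying $\J$. Then Lemma
\ref{twist} gives $\E(M\ot Q)\cong\J(\bW\ot M)$. The inclusion of $\J(M)$ in this
complex is a quasi-isomorphism, by Lemma \ref{exact} and passage to directed
unions. Proposition \ref{kun} now yields
$$\E(M)\ot^L_\bS\J(\bW)\simeq\J(M).$$
Finally $H^*(B,S\mathfrak b^*)=S\tg^*$, concentrated in cohomological degree zero
\cite[Theorem 6.1]{To}. So $\J(k)$ is quasi-isomorphic to the Cartan model
$(\we\tg^*)_B=S\tg^*\ot\we\tg^*$, a Koszul resolution of $k$. Hence the
augmentation $\J(\bW)\to k$ is a quasi-isomorphism of $\bS$--modules.\end{pf}

\begin{re}\rm The construction of $\psi$ also applies in characteristic zero,
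with $\phi$ taken from \cite{AM}, and to tori in every characteristic, where
$\K=W$. This recovers (\ref{MW}). Given a reductive $\g$ in characteristic zero,
realize it as the Lie algebra of the product $G$ of a torus and an adjoint group.
In a differential $\g$--module $M$, the sum of the finite dimensional submodules
which come from the adjoint group is an object $M'$ of $K(G)$. It satisfies
$(M')^G=M^\g$ and $(M')_G=M_\g$, and all $G$--modules are $G$--acyclic.\end{re}

\end{document}
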